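# Hierarchical Small Worlds at Constant Path Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scale-free structure of software networks has been attributed to a constraint that keeps their average path length constant. We solve the ensemble defined by this constraint: all graphs with $N$ nodes, about $cN$ links and average path length at most $d$. For every $c>1$ and $d\ge2$ we determine the entropy up to $o(N)$, the degree distribution, the hub degrees, the clustering coefficient and the distribution of distances. All but an exponentially small fraction of these graphs fail to be scale-free. They have a Poisson-type bulk attached to a single hub when $d<4$, to hubs of degree $\log N$ when $4\le d<6$, to hubs of degree $\log\log N$ when $6\le d<8$, and so on. Clustering stays positive exactly when $d<4$. We also give sharp bounds on the degree heterogeneity that the constraint forces under any growth rule.

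## I. Introduction

More than twenty years ago, Valverde and Solé [1] reported that the class graphs of object-oriented programs are sparse, clustered, scale-free small worlds. They also proposed a cause for the power law. In one large project the average path length settled near 5 while the system kept growing, and an argument of Puniyani and Lukose [2] says that such growth yields a degree exponent between 2 and 3. That argument starts from a mean-field formula for distances. What does the constraint imply when distances are treated exactly?

The standard way to isolate the effect of a constraint is to give equal weight to all graphs that satisfy it. Path length is a global quantity, and ensembles of this kind have mostly been studied by simulation. Here we solve the ensemble rigorously.

The constraint produces a hierarchy. In a typical graph almost all nodes lie $\lfloor d/2\rfloor$ or $\lfloor d/2\rfloor+1$ steps from a small core, and the hubs have a characteristic degree. Constant path length alone therefore does not account for a power law. We also find the least heterogeneity compatible with the constraint, which replaces the mean-field relation of [2] by sharp bounds valid for every graph.

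Section II defines the ensemble, states its solution and reviews earlier work. Section III constructs many admissible graphs. Section IV shows that almost every admissible graph resembles them, and Section V deduces the main theorems. Section VI treats arbitrary growth rules and soft constraints. Section VII concludes.

## II. Constrained Graphs

### A. Definitions

Fix $c>1$ and $d\ge2$, and let $L=cN+o(N)$. Graphs are simple and undirected, with $N$ labelled nodes. The average path length $d(G)$ is the mean distance between distinct nodes, and is infinite if $G$ is disconnected. Let $\mathcal G_N(d)$ be the set of graphs with $L$ links and $d(G)\le d$, and let $Z_N(d)$ be its size.

We write $k_v$ for the degree of $v$ and $\Gamma(X)$ for the set of nodes with a neighbor in $X$. The clustering coefficient is the average, over nodes, of the fraction of pairs of neighbors that are linked. Nodes of degree one count as zero.

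Throughout, $U$ and $W$ are independent uniform nodes, so $\mathbb E\,\mathrm{dist}(U,W)\le d(G)$. "Almost all" allows $o(N)$ exceptional nodes or $o(N^2)$ exceptional pairs. Constants may depend on $c$ and $d$.

Put $\ell_1=\log N$, $\ell_{j+1}=\log\ell_j$, and

$$h=\lfloor d/2\rfloor,\qquad \theta=h+1-d/2\in(0,1].$$

Let $\lambda>0$ solve

$$\frac{\lambda}{2}\big(\theta^2+(1-\theta)^2\big)+\frac{\lambda\theta(1-\theta)}{1-e^{-\lambda\theta}}=c-\theta. \tag{1}$$

The left side increases from $1-\theta$ to infinity, so there is exactly one solution. Define

$$\mu=\lambda\theta+\frac{\lambda(1-\theta)}{1-e^{-\lambda\theta}},\qquad \eta=-\theta\log\theta-(1-\theta)\log(1-\theta),$$

$$\rho=\frac\lambda2-(c-\theta)\log\lambda+(1-\theta)\log(1-e^{-\lambda\theta}).$$

### B. Entropy and Iterated Logarithms

**Theorem 1.** *As $N\to\infty$,*

$$\log Z_N(d)=L\log N-N\varphi_N+N(\eta+\rho)+o(N), \tag{2}$$

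*where*

$$\varphi_N=\begin{cases}\theta\ell_1,&h=1,\\ \theta\ell_h+\theta\log(e/\theta),&h\ge2.\end{cases}$$

The number of all graphs with $L$ links is $\exp(L\log N+O(N))$. The constraint thus costs $\theta\ell_h+O(1)$ per node, and relaxing it by two steps adds one iteration of the logarithm.

### C. Constrained Graphs are not Scale-Free

**Theorem 2.** *For every $\kappa>0$, all but a fraction $e^{-\Omega(N)}$ of $\mathcal G_N(d)$ have the following properties.*

*(a) The degree distribution is within total variation distance $\kappa$ of the law $P$ given by*

$$\sum_kP(k)z^k=\theta z\,e^{\mu(z-1)}+(1-\theta)\,\frac{e^{\lambda\theta z}-1}{e^{\lambda\theta}-1}\,e^{\lambda(1-\theta)(z-1)}. \tag{3}$$

*(b) If $h=1$, some node has degree within $\kappa N$ of $\theta N$. If $h\ge2$, there is a set $Y$ of nodes with*

$$\big|\,|Y|\ell_{h-1}-\theta N\big|\le\kappa N,\qquad \sum_{y\in Y}|k_y-\ell_{h-1}|\le\kappa N.$$

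*(c) The clustering coefficient is within $\kappa$ of*

$$C=\begin{cases}2\lambda\theta^2\mu^{-2}\big(1-(1+\mu)e^{-\mu}\big),&d<4,\\0,&d\ge4.\end{cases}$$

*(d) The law of $\mathrm{dist}(U,W)$ is within total variation distance $\kappa$ of $2h+\mathrm{Bin}(2,1-\theta)$.*

The function in (3) is entire, so $P(k)$ decays faster than any exponential. By (1), the mean of $P$ is $2c-\theta$. The hubs in (b) hold a further $\theta N$ link ends. Bulk and hubs together account for all but $o(N)$ of the $2L$ link ends, so no power-law tail of positive weight remains.

### D. Related Work

Puniyani and Lukose [2] use the approximation $d=1+\log N/\log(\langle k^2\rangle/\langle k\rangle)$. It is known to fail for degree exponents between 2 and 3. Cohen and Havlin [3] showed that a power law with exponent above 2 requires distances of order at least $\log\log N$; see [4] for rigorous results on the configuration model. These works prescribe the degrees and find the distances. We prescribe the path length and find the degrees.

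Optimization of path length, and ensembles weighted by it, have been studied numerically in [5]–[8]. The analytic solution of Berg and Lässig [6] concerns local interactions, while their path length ensemble is simulated. Mourrat and Valesin [9] proved that hierarchies and infinitely many transitions occur in a spatial model with costly long links. They determine the order of magnitude of its distances.

In enumeration, Füredi and Kim [10] count graphs of given diameter with no restriction on the number of links. Counting trees of bounded height layer by layer is classical [11]. Iterated logarithms appear for unlabelled trees in [12], and for increasing trees in the work of Chen and Ma [13], who obtain a lower bound $\exp(N\log N-N\ell_h-O(N))$ at height $h$. The construction in Section III follows this layered pattern.

A graph of bounded average path length has no given root or height, and it has linearly many extra links that could serve as shortcuts. Our main task is to show that these freedoms offer nothing cheaper, to precision $o(N)$. To our knowledge, neither the entropy nor the degree law of this ensemble was known. The path counts below are Moore-type bounds, as used in [14]. The sum $\sum k\log k$ has been studied as an energy in [15].

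## III. Layered Graphs

### A. The Random Remainder

Let $A,B$ be disjoint node sets with $|A|=\theta N+o(N)$ and $|B|=(1-\theta)N+o(N)$, and let $M=(c-\theta)N+o(N)$. A *remainder* is a graph on the $N$ nodes with $M$ links in which every node of $B$ has a neighbor in $A$. Let $\mathbb Q$ be the law of the binomial random graph $G(N,\lambda/N)$ conditioned on every node of $B$ having a neighbor in $A$.

**Lemma 1.** *(i) The number of remainders is $\exp(M\log N+\rho N+o(N))$.*

*(ii) Suppose that a statistic $T$ changes by at most 2 when one link is added or removed. For $\kappa>0$, the fraction of remainders with $|T-\mathbb E_{\mathbb Q}T|>\kappa N$ is $e^{-\Omega(N)}$, uniformly in $T$.*

The proof is in the Appendix.

### B. Lower Bound on the Entropy

Choose a set $B$ of $\lfloor(1-\theta)N\rfloor$ nodes, in $e^{\eta N+o(N)}$ ways. Fix a partition of the other nodes into layers $V_0,\dots,V_h$ of sizes

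$$n_0=1,\qquad n_j=\Big\lceil\frac{\theta N}{\ell_j\ell_{j+1}\cdots\ell_{h-1}}\Big\rceil\quad(1\le j<h).$$

The last layer $A=V_h$ takes the remaining nodes, so $n_h=\theta N+o(N)$ and $n_h\le\theta N+1$. Link each node of $V_j$, $j\ge1$, to one parent in $V_{j-1}$. Use all other links for a remainder on the node set $A\cup B$, which has $N-o(N)$ nodes.

The mean distance to the root is at most $h+1-\theta=d/2$, so the graph belongs to $\mathcal G_N(d)$. The graph and its root determine all the choices, so each graph arises at most $N$ times.

The parents can be chosen in

$$\prod_{j=1}^h n_{j-1}^{n_j}=\exp\Big(\sum_{j=1}^hn_j\log N-\sum_{j=1}^hn_j\log\frac N{n_{j-1}}\Big)$$

ways. For $h=1$ the last sum is $\theta N\ell_1+o(N)$. For $h\ge2$, its term $j=h$ is at most $\theta N(\ell_h-\log\theta)+o(N)$. Since $\log(N/n_{j-1})\sim\ell_j$, the term $j=h-1$ is $\theta N+o(N)$, and the earlier terms are $o(N)$.

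In both cases the sum is at most $N\varphi_N+o(N)$. Lemma 1(i) now gives the lower bound in (2).

### C. The Cost of Heterogeneity

Put $S(G)=\sum_vk_v\log k_v$. Pairing link ends shows that a given degree sequence is realized by at most

$$\frac{(2L-1)!!}{\prod_vk_v!}\le(2L)^Le^{2L-S}$$

graphs. There are at most $2^{2L+N}$ degree sequences. Hence at most $\exp(L\log N-x+O(N))$ graphs have $S\ge x$.

Comparing with the lower bound, there is a constant $K_0$ such that, for large $N$, all but a fraction $e^{-N}$ of $\mathcal G_N(d)$ satisfy

$$S(G)\le N(\theta\ell_h+K_0). \tag{4}$$

We call the graphs of $\mathcal G_N(d)$ that satisfy (4) *cheap*.

## IV. Cheap Graphs are Hierarchical

A *skeleton* consists of disjoint node sets $A,B$ and at most four maps $\pi_i:X_i\to Y_i$ between node sets. We require

$$X_1\subseteq A,\qquad |X_1|,|A|=\theta N+o(N),\qquad |B|=(1-\theta)N+o(N).$$

The sets $X_2,X_3,X_4$ and all the $Y_i$ must have $o(N)$ nodes; we call them the *small sets*.

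A graph *carries* the skeleton if the pairs $\{x,\pi_i(x)\}$ are distinct links whose deletion leaves every node of $B$ with a neighbor in $A$. The *cost* of the skeleton is

$$\Phi=\sum_i|X_i|\log(N/|Y_i|).$$

Let $\psi(t)=t-1-\log t$, which is nonnegative and vanishes only at $t=1$. Put $\Psi=0$ for $h=1$, and

$$\Psi=\theta\min\Big\{1,\ \psi\Big(\frac{\ell_{h-1}|Y_1|}{\theta N}\Big)\Big\}\qquad\text{for }h\ge2.$$

**Proposition.** *Along every sequence of cheap graphs with $N\to\infty$:*

*(i) the graphs carry skeletons with $\Phi/N\ge\varphi_N+\Psi-o(1)$, and for $h=1$ the set $Y_1$ is a single node whose neighborhood is $X_1$;*

*(ii) $\mathrm{dist}(U,W)$ converges in law to $2h+\mathrm{Bin}(2,1-\theta)$;*

*(iii) $S/N\ge\theta\ell_h-O(1)$.*

Choosing the worst graph for each $N$ shows that all error terms, including those in the definition of a skeleton, can be taken uniform over cheap graphs.

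We use two elementary counts of ordered paths.

**(P1)** At most $2LK_1\cdots K_{t-1}$ paths $v_0\dots v_t$ satisfy $k_{v_i}\le K_i$ for $0<i<t$. To see this, choose the first link and extend it.

**(P2)** At most $2mK$ paths $uxyw$ have $k_xk_y\le K$ and their middle link in a given set of $m$ links. Here we choose the middle link first.

### A. Proof for $d\ge4$

*Layers.* Let $\varepsilon=1/(2h+4)$ and $H=\{v:k_v\ge N^\varepsilon\}$. Let $V_j$ be the set of nodes at distance $j$ from $H$, and put $x_j=|V_j|/N$. Thus $x_0=O(N^{-\varepsilon})$. Let $x_\infty$ be the fraction of nodes at distance at least $h+2$ from $H$, and put $r(u)=\min\{\mathrm{dist}(u,H),h+2\}$.

By (P1), only $O(N^{2-2\varepsilon})$ paths of length at most $2h+3$ avoid $H$. Outside that many pairs we therefore have

$$\mathrm{dist}(u,w)\ge r(u)+r(w). \tag{5}$$

Averaging gives $\mathbb E\,r(U)\le d/2+O(N^{-2\varepsilon})$, which is equivalent to

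$$\sum_{j=0}^h(h+1-j)x_j\ge\theta+x_\infty-O(N^{-2\varepsilon}). \tag{6}$$

The degrees in $V_{j-1}$ sum to at least $|V_j|$. By convexity, this layer contributes at least $|V_j|\log(x_j/x_{j-1})$ to $S$. Using $x\log x\ge-1/e$ and omitting empty layers, we get

$$S/N\ge\sum_{j=1}^hx_j\log(1/x_{j-1})-h/e. \tag{7}$$

Each term is nonnegative, and so is $O(\ell_h)$ by (4). Induction from $x_0=O(N^{-\varepsilon})$ gives

$$x_j=O(\ell_h/\ell_j),\qquad\log(1/x_j)\ge(1-o(1))\ell_{j+1}\qquad(1\le j<h). \tag{8}$$

Now (6) gives $x_h\ge\theta-O(\ell_h/\ell_{h-1})$. Since $\ell_h^2=o(\ell_{h-1})$,

$$x_h\ell_h\ge\theta\ell_h-o(1). \tag{9}$$

Conversely, (4), (7) and (8) give $x_h\le\theta+o(1)$. Thus $x_h\to\theta$. Then (6) gives $x_\infty\to0$, so $x_{h+1}\to1-\theta$ and $\mathbb E\,r(U)\to d/2$.

The integer $\mathrm{dist}(U,W)-r(U)-r(W)$ is bounded below and has mean at most $o(1)$. By (5), it is negative with probability $o(1)$. Hence it is zero with probability $1-o(1)$, which proves (ii).

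*Two consecutive layers.* For positive $a,x,y$ we have the identity

$$ax+y\log(1/x)=y\log(ea/y)+y\,\psi(ax/y). \tag{10}$$

Apply it to the last two terms of the sum in (7), with $x=x_{h-1}$, $y=x_h$ and $a=\log(1/x_{h-2})\ge\varepsilon\ell_{h-1}/2$. Together with (9), this proves (iii).

For (i), take $A=V_h$ and $B=V_{h+1}$. Each map below sends a node to one of its neighbors in the target set, and none of these links touches $B$. We will use that $\min\{1,\psi(t)\}$ changes by $o(1)$ when $t$ is multiplied by $1+o(1)$.

*The skeleton for $h\ge3$.* Take $\pi_1:V_h\to V_{h-1}$ and $\pi_2:V_{h-1}\to V_{h-2}$. By (8), $\log(1/x_{h-2})$ is at least some $a=(1-o(1))\ell_{h-1}$. Then (9) and (10) give $\Phi/N\ge\varphi_N+\Psi-o(1)$.

*The skeleton for $h=2$.* Here the bound $a\ge\varepsilon\ell_1/2$ loses a constant, so we must locate a smaller core. Let $\Delta=\exp(\ell_2^2)=N^{o(1)}$ and

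$$H'=\{v:k_v\ge N/\Delta^3\}\subseteq H.$$

Then $|H'|\le N^{o(1)}$. At most $S/\log\Delta=o(N)$ nodes have a neighbor of degree above $\Delta$. By (P1), only $O(N^2/\Delta)$ paths of length four have interior degrees at most $\Delta$, $N/\Delta^3$, $\Delta$.

Almost all pairs in $V_2$ are at distance four, so almost all have a shortest path with middle node in $H'$. Consequently, with $Y_1=V_1\cap\Gamma(H')$, the set $X_1=V_2\cap\Gamma(Y_1)$ contains almost all of $V_2$. Take the four maps

$$X_1\to Y_1,\qquad Y_1\to H',\qquad V_2\setminus X_1\to V_1\setminus Y_1,\qquad V_1\setminus Y_1\to H.$$

Put $y=|X_1|/N$ and $y^*=x_2-y=o(1)$. By (10) with $a=(1-o(1))\ell_1$, the first two maps contribute at least

$$y\ell_2+\theta\log(e/\theta)+\Psi-o(1)$$

to $\Phi/N$. By (10) with $a=\varepsilon\ell_1/2$, the last two contribute at least $y^*\log(ea/y^*)\ge y^*\ell_2$ for large $N$. They can be omitted if $y^*=0$. Adding the contributions and using (9) proves (i). ∎

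### B. Proof for $2\le d<4$

Now $h=1$ and $2\theta=4-d$. There is a competing design at $d=3$: a dense core of roughly $\sqrt N$ hubs has the same leading cost as one large hub. We must exclude it, and then control the degree of the large hub to precision $o(N/\log N)$.

Set $\varepsilon=\theta/5$ and $H=\{v:k_v\ge N^\varepsilon\}$, so $|H|=O(N^{1-\varepsilon})$.

*Step 1: distances and neighbor degrees.* Let $m(u)$ be the largest degree of a neighbor of $u$. Since $S=\sum_u\sum_{v\sim u}\log k_v$, we can write

$$S=\sum_u\log m(u)+S',$$

where $S'\ge0$ is the contribution of all the other neighbors.

Let $q(u,w)$ be 2 at distance two, 1 at distance three, and 0 otherwise. Except for $O(N)$ pairs, $\mathrm{dist}\ge4-q+\mathbf 1_{\{\mathrm{dist}\ge5\}}$. Therefore

$$\mathbb E q\ge2\theta+\mathbb P(\mathrm{dist}\ge5)-O(1/N). \tag{11}$$

Define $f=\log m(U)+\log m(W)-q(U,W)\log N$. Then

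$$2S/N=\mathbb Ef+(\mathbb Eq)\log N+2S'/N. \tag{12}$$

Suppose $f<-z<0$. If $q=2$, a common neighbor of $U$ and $W$ has degree below $Ne^{-z/2}$. If $q=1$, a shortest path $UxyW$ has $k_xk_y<Ne^{-z}$. By (P1) and (P2), $\mathbb P(f<-z)=O(e^{-z/2})$. The negative part of $f$ thus has bounded mean, and (11) and (12) prove (iii).

Comparing (12) with (4) also gives

$$\mathbb E|f|=O(1),\qquad S'=O(N),\qquad\mathbb Eq\to2\theta,\qquad\mathbb P(\mathrm{dist}\ge5)\to0. \tag{13}$$

*Step 2: excluding the dense core.* Put $t(u)=\log m(u)/\log N\in[0,1]$. By (13), $t(U)+t(W)-q\to0$ in probability. Let $\nu$ be a subsequential limit law of $t(U)$. Its mean is $\theta$, and any two points of its support, equal or not, have an integer sum. Hence $\nu$ is either Bernoulli with parameter $\theta$ or the point mass at $1/2$.

Suppose the latter. If $H$ spans $e_H$ links, then $S'\ge(2e_H-|H|)\varepsilon\log N$, so $e_H=O(N/\log N)$.

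Almost all pairs have a shortest path $uxyw$ with $k_x,k_y\le N^{0.6}$ and, by (P2), with $k_xk_y\ge N^{0.9}$. Both $x$ and $y$ then lie in $H$. By (P2) again, only $2e_HN\sqrt{\log N}=o(N^2)$ such paths have $k_xk_y\le N\sqrt{\log N}$. Thus $f\ge\frac12\log\log N$ with probability $1-o(1)$, contradicting (13).

So $t(U)$ converges in law to Bernoulli$(\theta)$, and $q$ to $\mathrm{Bin}(2,\theta)$. With (13), this proves (ii).

*Step 3: a single large hub.* The set $A_0=\Gamma(H)=\{u:t(u)\ge\varepsilon\}$ has $\theta N+o(N)$ nodes. Since $S'=O(N)$, almost all of them have exactly one neighbor in $H$. Almost all pairs in $A_0$ have $q=2$ and, by (P1), a common neighbor in $H$.

By averaging, some node has exactly one neighbor $v_*$ in $H$ and shares it with almost all of $A_0$. Put $A=\Gamma(\{v_*\})$ and $a=|A|/N$. Then $a\to\theta$.

Almost all pairs $u\in A$, $w\notin A_0$ have a shortest path $uxyw$ with $k_xk_y\ge N^{1-\varepsilon}$. Since $k_y<N^\varepsilon$, we get $x\in H$. For almost all these pairs this forces $x=v_*$, and so $y\in A$. Hence

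$$B=\Gamma(A)\setminus(A_0\cup H)$$

has $(1-\theta)N+o(N)$ nodes.

*Step 4: other hubs cost more than they save.* Let $H'=\{v:k_v\ge N^{1-2\varepsilon}\}\subseteq H$, and put

$$X=\Gamma(H\setminus\{v_*\}),\qquad X'=\Gamma(H'\setminus\{v_*\}).$$

Write $\delta=|X|/N$ and $\delta'=|X'|/N$. By Step 3, $\delta'\le\delta=o(1)$. Outside $O(N^{2-\varepsilon})$ pairs,

$$q(u,w)\le\mathbf 1_A(u)+\mathbf 1_A(w)+2\cdot\mathbf 1_X(u)\mathbf 1_X(w)+\mathbf 1_{X'}(u)\mathbf 1_{A^c}(w)+\mathbf 1_{A^c}(u)\mathbf 1_{X'}(w).$$

Indeed, if $q=2$, then by (P1) we may assume that the common neighbor lies in $H$. Both ends are then in $A$, or both are in $X$. If $q=1$ and neither end is in $A$, the interior nodes $x,y$ differ from $v_*$. By (P2) we may assume $k_xk_y\ge N^{1-\varepsilon}$, so either both lie in $H$ or one lies in $H'$.

Averaging and using (11), we obtain

$$\theta\le a+\delta^2+(1-a)\delta'+O(N^{-\varepsilon}). \tag{14}$$

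Take three maps to neighbors:

$$A\to\{v_*\},\qquad X'\setminus H\to H'\setminus\{v_*\},\qquad X\setminus(X'\cup H)\to H\setminus\{v_*\}.$$

Their links are distinct and do not touch $B$. Since $|H'|=O(N^{2\varepsilon})$ and $|H|=O(N^{1-\varepsilon})$, for large $N$ we have

$$\frac{\Phi}{N\log N}\ge a+(1-3\varepsilon)\delta'+\frac\varepsilon2(\delta-\delta')-O(N^{-\varepsilon})\ge a+(1-4\varepsilon)\delta'+\frac\varepsilon2\delta-O(N^{-\varepsilon}).$$

Eventually $1-4\varepsilon\ge1-a$ and $\varepsilon\delta/2\ge\delta^2$. Now (14) gives $\Phi/N\ge\theta\log N-o(1)$, which proves (i). ∎

## V. Entropy, Degrees and Clustering

### A. Proof of Theorem 1

Encode each cheap graph by the skeleton given by the Proposition and the remainder left after deleting the skeleton links. The code determines the graph.

The set $A$ can be chosen in $e^{\eta N+o(N)}$ ways. Each other set differs in $o(N)$ nodes from $A$, from its complement, or from the empty set, so these sets contribute a factor $e^{o(N)}$.

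Given the sets, let $F=\sum_i|X_i|=\theta N+o(N)$. There are $\exp(F\log N-\Phi)$ choices of maps. By Lemma 1, there are $\exp((L-F)\log N+\rho N+o(N))$ choices of remainder. Counting all combinations, whether or not their links are distinct, we get at most

$$\exp\big(L\log N-N\varphi_N-N\Psi+\rho N+o(N)\big) \tag{15}$$

codes for each choice of sets. Since $\Psi\ge0$ and all but a fraction $e^{-N}$ of the graphs are cheap, this gives the upper bound in (2). ∎

### B. Proof of Theorem 2

Part (d), and part (b) for $h=1$, are contained in the Proposition.

The total number of codes counted above is $Z_N(d)e^{o(N)}$. We may therefore discard any family that forms an exponentially small fraction of the codes, uniformly in the choice of sets. By (15), we may also discard all codes with $\Psi\ge\kappa$. Given the sets, the maps and the remainder of a uniform code are independent and uniform. Below, $o(N)$ denotes a quantity that is at most $\kappa N$ outside such discarded families, for every fixed $\kappa>0$.

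*Sets of $o(N)$ nodes touch few links.* Under $\mathbb Q$ each pair is linked with probability $O(1/N)$. Given $\kappa$, take $\kappa'$ small and apply Lemma 1(ii) to the number of links touching a fixed set of at most $\kappa'N$ nodes. If $\kappa'$ is small enough, the exponential bound survives a union over all such sets. Thus every set of $o(N)$ nodes touches $o(N)$ links of the remainder.

*Few nodes lie in triangles of the remainder.* Under $\mathbb Q$, any three pairs are all linked with probability $O(N^{-3})$, because they involve at most three independent conditions, each of probability bounded below. So the maximum number of node-disjoint triangles has mean $O(1)$. One link changes it by at most one, so it is $o(N)$. Every triangle meets a maximum family of disjoint triangles. By the previous paragraph, only $o(N)$ nodes lie in triangles.

*Degrees.* Let $E$ be the union of the small sets and the complement of $X_1\cup B$, so $|E|=o(N)$. Outside $E$, a node of $A$ has exactly one skeleton link and a node of $B$ has none.

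Under $\mathbb Q$, a node of $A$ has asymptotically independent Poisson numbers of neighbors inside and outside $A$, with means $\lambda\theta$ and $\mu-\lambda\theta$. A node of $B$ has asymptotically a Poisson$(\lambda\theta)$ number of neighbors in $A$, conditioned to be positive, and an independent Poisson$(\lambda(1-\theta))$ number elsewhere. Lemma 1(ii) applies to the number of nodes in $A$, or in $B$, with any prescribed pair of these counts. This proves (a).

*Hubs.* Let $h\ge2$. Since $\Psi=o(1)$, we have $|Y_1|\sim\theta N/\ell_{h-1}$. Put $\bar n=|X_1|/|Y_1|\sim\ell_{h-1}$. For a uniform map $\pi_1$, the sum

$$\sum_{y\in Y_1}\big|\,|\pi_1^{-1}(y)|-\bar n\big|$$

has mean at most $|Y_1|\sqrt{\bar n}=o(N)$. Changing one value of $\pi_1$ changes it by at most 2, so it is $o(N)$ by the bounded differences inequality [16]. Only $o(N)$ other links touch $Y_1$. This proves (b) with $Y=Y_1$.

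*Clustering.* Call a node *ordinary* if, in the remainder, it lies in no triangle and is at distance at least three from $E$. Almost all nodes are ordinary. Every skeleton link has an end in $E$. Hence an ordinary node of $B$ lies in no triangle of $G$. The triangles at an ordinary node $u\in A$ correspond exactly to its remainder neighbors $v\in X_1$ with $\pi_1(v)=\pi_1(u)$.

For $h\ge2$, every fiber of $\pi_1$ has $o(N)$ nodes, so only $o(N^2)$ pairs share a parent. By Lemma 1(ii), only $o(N)$ of these pairs are linked. The clustering coefficient therefore tends to zero.

For $h=1$, all nodes of $X_1$ share a parent. In the limit, a node of $A$ with remainder degree $j\ge1$ has on average $j\lambda\theta/\mu$ neighbors in $A$. Its mean local clustering is then $2\lambda\theta/(\mu(j+1))$. Thus

$$C=\theta\sum_{j\ge1}\frac{e^{-\mu}\mu^j}{j!}\,\frac{2\lambda\theta}{\mu(j+1)}=\frac{2\lambda\theta^2}{\mu^2}\big(1-(1+\mu)e^{-\mu}\big),$$

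which proves (c). ∎

When $d=2h$, the graphs of Section III have diameter at most $2h$. Theorems 1 and 2 therefore also hold, with $\theta=1$, for graphs with $L$ links and diameter at most $2h$.

## VI. Heterogeneity and Evolution Constraints

### A. Bounds for Every Growth Rule

A particular growth rule may select atypical members of $\mathcal G_N(d)$. To do so it must give up an extensive amount of entropy. Indeed, a law that puts mass $p$ on the exceptional set of Theorem 2 has Shannon entropy at most $\log Z_N(d)+\log2-p\,\Omega(N)$.

The next result applies to every admissible graph, however it was produced.

**Theorem 3.** *Let $b=2^h-1$ if $\lfloor d\rfloor=2h$, and $b=3\cdot2^{h-1}-1$ if $\lfloor d\rfloor=2h+1$. Then*

$$\min_{\mathcal G_N(d)}\langle k\log k\rangle=\theta\ell_h+O(1),\qquad\min_{\mathcal G_N(d)}\langle k^2\rangle=\Theta(N^{1/b}).$$

Degree frequencies bounded by a fixed multiple of $k^{-\gamma}$, with $\gamma>2$, have bounded $\langle k\log k\rangle$. They are therefore incompatible with constant path length, in agreement with [3].

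The mean-field relation of [2] gives $\langle k^2\rangle\asymp N^{1/(d-1)}$. For $d=2,\dots,7$ our values are $b=1,2,3,5,7,11$. The exponent that is actually forced agrees with the mean-field value at $d=2,3,4$, and then decays exponentially in $d$.

*Proof.* Cheap graphs exist and satisfy (4) and part (iii) of the Proposition. All other graphs have larger $S$. This proves the first formula.

For the second, put $D=\lfloor d\rfloor$ and $m_2=\langle k^2\rangle$. The Cauchy–Schwarz inequality gives $|\Gamma(X)|\le\sqrt{Nm_2|X|}$. For a large constant $K$, let $K_j=(Km_2)^{2^{j-1}}$. At most $Nm_2/K_j^2$ nodes have degree above $K_j$. Applying the inequality $j$ times shows that at most $N/K$ nodes are joined to one of them by a path of length $j$.

By Markov's inequality, a fraction at least $1-d/(D+1)>0$ of pairs is at distance at most $D$. If $K$ is large, $\Omega(N^2)$ pairs are therefore joined by a path $v_0\dots v_t$, with $2\le t\le D$, whose interior degrees satisfy $k_{v_i}\le K_{\min(i,t-i)}$.

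Count these paths by first choosing $v_{\lfloor t/2\rfloor}$ and its two neighbors on the path, in at most $Nm_2$ ways. For each $t$ their number is at most

$$Nm_2\prod_{0<i<t,\ i\ne\lfloor t/2\rfloor}K_{\min(i,t-i)}\le N(Km_2)^b.$$

Hence $m_2=\Omega(N^{1/b})$.

For the matching construction, put $n=N^{1/b}$. Use trees of height $h$ in which a node $j$ levels above the leaves has $\lceil Kn^{2^{j-1}}\rceil$ children. If $D=2h$, take one tree. If $D=2h+1$, take $\lceil n^{2^{h-1}}/K\rceil$ trees and link all their roots to one another.

The graph has at least $N$ and at most $O(N)$ nodes, and its diameter is at most $D$. Level $j\ge1$ has $O(N/n^{2^j-1})$ nodes of squared degree $O(n^{2^j})$, so $\sum k_v^2=O(Nn)$.

Delete deepest nodes until $N$ remain. Since $2^h\le b$ in the odd case, at most $N+N/K^2$ links are left. This is less than $L$ if $K$ is large. Supply the missing links from any bounded-degree graph on the same nodes with at least $L$ links. This adds $O(N)$ to $\sum k_v^2$. ∎

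### B. A Cascade of Transitions

Theorem 1 also describes a soft pressure toward short paths. Weight connected graphs with $L$ links by $e^{-\beta Nd(G)}$.

**Corollary.** *Fix an integer $h\ge1$ and $s>0$, and let $\beta=s\ell_h$. Then $d(G)$ converges in probability to $2h$ if $s>1/2$, and to $2h+2$ if $s<1/2$.*

*Proof.* By Theorem 1, $(L\log N-\log Z_N(x))/(N\ell_h)$ tends to a limit $I(x)$. It equals $\max\{0,h+1-x/2\}$ for $x\ge2h$ and is infinite for $x<2h$. Here we use that $Z_N(x)=0$ for fixed $x<2$ and large $N$.

The partition function is at least $Z_N(x)e^{-\beta Nx}$ for every $x$. Graphs with $x<d(G)\le x+\kappa$ have total weight at most $Z_N(x+\kappa)e^{-\beta Nx}$. Those with $d(G)>2h+3$ have total weight at most $\exp(L\log N+O(N)-\beta N(2h+3))$.

Covering $[0,2h+3]$ by finitely many short intervals shows that $d(G)$ concentrates at the minimizer of $I(x)+sx$. This is $2h$ for $s>1/2$ and $2h+2$ for $s<1/2$. ∎

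There is thus a discontinuous transition at $\beta\sim\ell_h/2$ for every $h$.

## VII. Conclusion

Constant path length in a sparse network forces hubs, but typically does not produce a power law. Most admissible graphs combine a light-tailed bulk with hubs of one characteristic degree. For $d\ge4$ they also have vanishing clustering. A system that remains scale-free and clustered at path length near 5 needs a further mechanism to explain either feature.

These statements are asymptotic. They do not dispute the measurements in [1], and iterated logarithms grow too slowly for the formulas to be used as numerical predictions at a few thousand classes. Our precision also does not determine the inner layers of the hierarchy. We expect their degrees to follow the scales used in Section III, but we have not proved this.

## Appendix: Proof of Lemma 1

Let $p=\lambda/N$. The conditions on different nodes of $B$ involve disjoint sets of pairs. In $G(N,p)$ they all hold with probability

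$$\big(1-(1-p)^{|A|}\big)^{|B|}=\exp\big(N(1-\theta)\log(1-e^{-\lambda\theta})+o(N)\big). \tag{16}$$

By (1), the mean number of links under $\mathbb Q$ is $M+o(N)$. The number of links inside $A$ is binomial with mean $\Theta(N)$, and is independent of the other links. By Stirling's formula, it takes any given value within $o(N)$ of its mean with probability $e^{-o(N)}$. The number of other links has variance $O(N)$, so it is within $N^{2/3}$ of its mean with probability $1-o(1)$. Hence

$$\mathbb Q(\text{exactly }M\text{ links})=e^{-o(N)}. \tag{17}$$

In $G(N,p)$, each graph with $M$ links has probability

$$\exp\big(-M\log N+M\log\lambda-\lambda N/2+o(N)\big).$$

Dividing the product of (16) and (17) by this probability gives (i).

For (ii), order the nodes with $A$ first, and let $\xi_v$ be the set of links from $v$ to earlier nodes. These sets are independent under $\mathbb Q$, since the condition on $v\in B$ involves only $\xi_v$. Each condition has probability bounded below, so $\mathbb E\,e^{t|\xi_v|}$ is uniformly bounded for every fixed $t$.

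Expose the sets in order. The martingale differences $D_v$ of $T$ satisfy $|D_v|\le2(|\xi_v|+\mathbb E|\xi_v|)$. For $|t|\le1$ it follows that

$$\mathbb E(e^{tD_v}\mid\text{past})\le1+t^2\,\mathbb E(D_v^2e^{|D_v|}\mid\text{past})\le e^{Kt^2},$$

where $K$ does not depend on $T$. Markov's inequality with a small fixed $t$ gives

$$\mathbb Q(|T-\mathbb E_{\mathbb Q}T|>\kappa N)=e^{-\Omega(N)}.$$

Conditioned on having $M$ links, $\mathbb Q$ is uniform on remainders. By (17), this conditioning multiplies the bound by at most $e^{o(N)}$. ∎
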